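# QUANTUM HAMLET, ANTI-HAMLET AND SIMILAR EFFECTS FOR POSITIVE HAMILTONIANS

Claude

*Autonomous unpublished manuscript*

## Abstract

In the quantum Zeno effect, frequent detections keep a system inside the detected subspace. In the quantum Hamlet effect the final state converges while its probability does not, and in the anti-Hamlet effect the opposite happens. We prove that both occur exactly, at every positive time, for a non-negative Hamiltonian, equally spaced detections, and a subspace in which states of finite mean energy are dense. The Hamlet effect can be realized for every unbounded non-negative Hamiltonian. For the free particle, the harmonic oscillator and many other systems we also obtain the anti-Hamlet effect, and a subspace for which every contraction is a limit point of the Zeno product. The Zeno product formula is therefore false under its standard hypotheses. Finally, for independent random intervals between detections, we prove that the formula holds for all such subspaces if and only if the law of the intervals satisfies Cramér's condition.

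## 1. Introduction

An unstable system that is checked often enough is expected not to decay [1]. Panković [2] proposed two other outcomes of frequent detections. In his Hamlet effect the final state has a limit but its probability has none. In his anti-Hamlet effect the probability has a limit but the state has none.

His Hamlet example is a chain of polarizers with rotation angles $\theta_k=(-1)^{k+1}\theta/\sqrt k$. There only the approximation $1-\sum\theta_k^2$ diverges, while the exact probability $\prod\cos^2\theta_k$ tends to zero. As he observes, the example also cannot be transferred to an unstable system, since it would need negative times.

Exact failures of the Zeno limit are known when the Hamiltonian is not semibounded, or when states of finite energy are not dense in the detected subspace [3], [4]. Subspaces of finite dimension are well understood [5], [6]. The remaining case has been the main mathematical problem of the subject: the Hamiltonian is non-negative, the subspace has infinite dimension, and its finite-energy states are dense.

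In that case Exner and Ichinose [7] proved convergence to a unitary Zeno dynamics in a time-averaged sense. Exner, Ichinose, Neidhardt and Zagrebnov [8] proved convergence at each time under additional assumptions. Convergence at each time with no additional assumption was stated in [9, Theorem 1.1 of the arXiv version], and has since been quoted as established [10].

In this work we show that this last statement is false, and we determine how far it fails. Section 2 fixes the setting and Section 3 gives the basic construction. Section 4 derives the Hamlet effect (Theorem 1), the anti-Hamlet effect (Theorem 2), and an arrangement in which every conceivable limit occurs (Theorem 3). Section 5 treats random intervals, previously studied in [11], and finds exactly which laws restore the Zeno dynamics (Theorem 4).

## 2. Quantum Zeno effect

Put $\hbar=1$. Let $H\ge0$ be self-adjoint in a separable Hilbert space $\mathcal H$, with inner product antilinear in the first argument. Let $P_M$ be the orthogonal projection onto a closed subspace $M$.

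We call $M$ *admissible* if $M\cap D(H^{1/2})$ is dense in $M$. The form $\|H^{1/2}u\|^2$ then defines a self-adjoint operator $H_M$ in $M$. The Zeno product formula is the assertion that

(2.1) $\quad (P_Me^{-itH/n}P_M)^n\psi\to e^{-itH_M}\psi\qquad(\psi\in M,\ t>0).$

It holds if $M\subset D(H^{1/2})$, and in particular if $H$ is bounded [8].

We treat equal and unequal intervals together. Let the $k$-th interval be $t\xi_k/n$, where the $\xi_k$ are independent copies of a random variable $\xi\ge0$ with mean 1. The function $\chi(y)=\mathbb E\,e^{-iy\xi}$ satisfies

(2.2) $\quad |\chi|\le1,\qquad |\chi(y)-\chi(y')|\le|y-y'|,\qquad \chi(y)=1-iy+o(y)\quad(y\to0).$

The mean evolution operator for $n$ positive detections is

(2.3) $\quad V_n^M(t)=(P_M\,\chi(tH/n)\,P_M)^n.$

For equal intervals, $\xi=1$ and (2.3) is the product in (2.1). A unit vector $\psi\in M$ then has survival probability and final state

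(2.4) $\quad p_n(t)=\|V_n^M(t)\psi\|^2,\qquad \rho_n(t)=|V_n^M(t)\psi\rangle\langle V_n^M(t)\psi|\,/\,p_n(t).$

We speak of the *Hamlet effect* if $\rho_n(t)$ converges as $n\to\infty$ and $p_n(t)$ does not. We speak of the *anti-Hamlet effect* in the opposite case.

Two conditions will be used. The first is Cramér's condition,

(C) $\quad \limsup_{y\to\infty}|\chi(y)|<1.$

It holds whenever $\xi$ has a density, and it fails for equal intervals. The second is

(R) $\quad \operatorname{dist}(\lambda,\operatorname{spec}H)/\lambda\to0\quad(\lambda\to\infty).$

It holds, for example, for the free particle, the harmonic oscillator and the particle in a box.

An operator $A$ is *accretive* if $\operatorname{Re}A=(A+A^*)/2\ge0$. In that case $\|e^{-tA}\|\le1$ for $t\ge0$. The *support* of a vector means the support of its spectral measure for $H$, and the support of a subspace is the union of the supports of its vectors. Functions of $H$ have zero matrix elements between vectors with disjoint supports.

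## 3. Effective decay produced by high energy levels

We shall attach two auxiliary levels to a given state. They cost very little energy, but for one detection frequency they are in resonance and change the dynamics by a prescribed amount. The resonance is possible because detections with period $\tau$ cannot distinguish an energy slightly below $2\pi/\tau$ from a negative energy.

### 3.1. Rate functions

For positive parameters $\delta,\mu,\theta$ put

(3.1) $\quad z(x)=\dfrac{1-\chi(\theta x)}{x},\qquad w(x)=\dfrac{i\delta\,\mu z(x)}{i\delta+\mu z(x)},$

with $z(0)=i\theta$ and $z(\infty)=0$. We call $w$ a *rate function* and $\delta$ its *cost*.

For $x>0$ we have $\operatorname{Re}z\ge0$, with equality only if $z=0$. The denominator of $w$ therefore never vanishes, and $w$ is continuous on the compact interval $[0,\infty]$. Where $z\neq0$,

(3.2) $\quad 1/w=1/(i\delta)+1/(\mu z),$

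so $\operatorname{Re}w\ge0$ everywhere. Multiplying $\delta$ and $\mu$ by a positive number multiplies $w$ by that number.

**Lemma 1.** *If (C) fails and $\operatorname{Re}\omega>0$, there are rate functions of arbitrarily small cost with $w(1)=\omega$.*

*Proof.* Write $1/\omega=\alpha+i\beta$ and $1/(1-\chi(\theta))=\sigma+i\nu$, so that $\alpha,\sigma>0$. By (3.2) it suffices to take

(3.3) $\quad \mu=\sigma/\alpha,\qquad 1/\delta=\alpha\nu/\sigma-\beta,$

provided that $\nu/\sigma$ can be made arbitrarily large.

Since (C) fails, $\chi(y_m)\to\zeta$ with $|\zeta|=1$ along some sequence $y_m\to\infty$. Then $e^{-iy_m\xi}\to\zeta$ in mean square, so $\chi(ky_m)\to\zeta^k$ for every positive integer $k$. The powers of $\zeta$ come arbitrarily close to 1, so we may assume $\chi(y_m)\to1$. For fixed $s$ it follows that

$$|\chi(y_m-s)-\chi(-s)|\le\mathbb E|e^{-iy_m\xi}-1|\to0.$$

By (2.2), the argument of $1/(1-\chi(-s))$ tends to $\pi/2$ as $s\downarrow0$. Take $\theta=y_m-s$, first with $s$ small and then with $m$ large. ∎

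### 3.2. One energy scale

Consider a finite-dimensional subspace $M$ of bounded support, unit vectors $f_1,\dots,f_r\in M$ (not necessarily distinct), and rate functions $w_k$ with parameters $\delta_k,\mu_k,\theta_k$. Define an accretive operator on $M$ by

(3.4) $\quad A(x)=iH_M+\sum_kw_k(x)|f_k\rangle\langle f_k|.$

**Lemma 2.** *Assume either (R), or that $r=1$ and $H$ is unbounded. Let $\varepsilon,T>0$. There exist a subspace $L$, an integer $N$, and subspaces $M_\Lambda$ indexed by a sequence $\Lambda\to\infty$, with the properties below. All these subspaces have finite dimension and bounded support. The support of $L$ lies above that of $M$ and above any prescribed energy.*

*(a) For all large $\Lambda$, all $n\ge N$, $0<t\le T$ and $u\in M$,*
$$\|V_n^{M_\Lambda}(t)u-e^{-tA(t\Lambda/n)}u\|\le\varepsilon\|u\|.$$

*(b) $\|P_{M_\Lambda}-P_{M\oplus L}\|\to0$.*

*(c) There is a linear map $I:M\to M_\Lambda$ with $\|(1+H)^{1/2}(Iu-u)\|^2\le2\sum_k\delta_k\,\|u\|^2$.*

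*(d) If $r=1$ and $H_Mf_1=hf_1$, then for large $\Lambda$ the operator $H_{M_\Lambda}$ has a unit eigenvector within $\varepsilon$ of $f_1$, with eigenvalue at most $h+\delta_1$.*

*Proof. Lower levels.* Choose unit vectors $a_k$ with bounded, pairwise disjoint supports lying above 1, above the support of $M$, and above the prescribed energy. Their energies $E_k=\langle a_k,Ha_k\rangle$ can be taken as large as we wish. Let $L$ be their span, and put

$$D=M\oplus L,\qquad c_k=(\delta_k/E_k)^{1/2},\qquad \kappa_k=\mu_k/c_k^2,\qquad \ell_k=a_k-c_kf_k.$$

Then $H_D=H_M\oplus\operatorname{diag}(E_k)$. Define an accretive operator on $D$ and a map from $M$ to $L$ by

(3.5) $\quad S(x)=iH_D+\sum_k\kappa_kz_k(x)|\ell_k\rangle\langle\ell_k|,\qquad X(x)=\sum_k\dfrac{c_kw_k(x)}{i\delta_k}|a_k\rangle\langle f_k|.$

For $u\in M$, (3.1) gives

$$\kappa_kz_k\langle\ell_k,u+Xu\rangle=-\frac{w_k}{c_k}\langle f_k,u\rangle,\qquad iH_DXu=\sum_k\frac{w_k}{c_k}\langle f_k,u\rangle a_k.$$

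The components of $S(u+Xu)$ along the $a_k$ therefore cancel, and we obtain the exact identity

(3.6) $\quad S(u+Xu)=Au.$

Consequently the $s$-derivative of $e^{-(t-s)S}(1+X)e^{-sA}u$ is $-e^{-(t-s)S}XAe^{-sA}u$. Integration gives

(3.7) $\quad \|e^{-tS(x)}u-e^{-tA(x)}u\|\le(2+t\|A(x)\|)\,\|X(x)\|\,\|u\|.$

Here $A(x)$ is bounded in $x$ and independent of the $E_k$, while $\sup_x\|X(x)\|\to0$ as all $E_k\to\infty$. Fix the $a_k$ so that (3.7) is at most $\varepsilon\|u\|/2$ for all $x$ and all $t\le T$.

*Upper levels.* Choose $\Lambda\to\infty$ and unit vectors $b_k$ with pairwise disjoint supports, the support of $b_k$ lying within $o(\Lambda)$ of $\theta_k\Lambda$. Condition (R) permits this. If $r=1$, it suffices to let $\theta_1\Lambda$ tend to infinity through the spectrum. For large $\Lambda$ these supports lie above that of $D$. Define on $D$

(3.8) $\quad G=\sum_k(\kappa_k/\Lambda)^{1/2}|b_k\rangle\langle\ell_k|,\qquad Y=(1+G^*G)^{-1/2},\qquad J=(1+G)Y.$

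The map $J$ is an isometry of $D$ onto $M_\Lambda:=(1+G)D$. It differs from the inclusion of $D$ in $\mathcal H$ by $O(\Lambda^{-1/2})$. Since $P_{M_\Lambda}=JJ^*$, this proves (b).

Put $K_\tau=(1-\chi(\tau H))/\tau$. Because the supports are disjoint,

$$J^*K_\tau J=Y\Big(P_DK_\tau P_D+\sum_k\kappa_k\frac{\langle b_k,(1-\chi(\tau H))b_k\rangle}{\tau\Lambda}|\ell_k\rangle\langle\ell_k|\Big)Y.$$

By the Lipschitz bound in (2.2), the fraction differs from $z_k(\tau\Lambda)$ by $o(1)$ as $\Lambda\to\infty$, uniformly in $\tau>0$. The operator $P_DK_\tau P_D$ does not depend on $\Lambda$, is bounded in $\tau$, and tends to $iH_D$ as $\tau\to0$. Hence

$$\|J^*K_\tau J-S(\tau\Lambda)\|\le\eta(\tau)+\eta'(\Lambda),$$

where $\eta(\tau)\to0$ as $\tau\to0$ and $\eta'(\Lambda)\to0$ as $\Lambda\to\infty$.

Let $\tau=t/n$. Both $J^*\chi(\tau H)J=1-\tau J^*K_\tau J$ and $e^{-\tau S}$ are contractions. Telescoping their $n$-th powers gives

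(3.9) $\quad \|(J^*\chi(\tau H)J)^n-e^{-tS(\tau\Lambda)}\|\le T\big(\eta(\tau)+\eta'(\Lambda)+\tau\sup_x\|S(x)\|^2\big).$

Also $V_n^{M_\Lambda}(t)=J(J^*\chi(\tau H)J)^nJ^*$. Thus (3.7) and (3.9) prove (a), with $N$ independent of $\Lambda$.

*Energy.* The vector $Iu=u+\sum_kc_k\langle f_k,u\rangle a_k$ is orthogonal to every $\ell_k$. Hence $GIu=0$ and $Iu\in M_\Lambda$. Since $c_k^2(1+E_k)\le2\delta_k$, (c) follows.

*Eigenvector.* In case (d), drop the index $k$. The plane spanned by $f$ and $a$ reduces $J^*HJ=Y(H_D+G^*HG)Y$. On this plane the operator tends, as $\Lambda\to\infty$, to

$$B=\operatorname{diag}(h,E)+\kappa\theta|\ell\rangle\langle\ell|.$$

As $E\to\infty$ we have $B/E\to\operatorname{diag}(0,1+\mu\theta/\delta)$. So, when fixing $a$, we may also require that the lower eigenvalue of $B$ be simple, with a unit eigenvector within $\varepsilon/2$ of $f$. For large $\Lambda$, the image under $J$ of the lower eigenvector of $J^*HJ$ in this plane is then within $\varepsilon$ of $f$. The trial vector $f+ca$, which $J$ leaves fixed, bounds its eigenvalue by $(h+\delta)/(1+c^2)\le h+\delta$. ∎

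### 3.3. Infinitely many energy scales

We now repeat this step on widely separated scales, in the spirit of Doeblin's construction of universal probability laws [12].

Start with $M_0=\mathbb C\psi_0$, where $\psi_0$ is a unit vector of bounded support. At stage $j\ge1$ we are free to choose an operator $A_j(x)$ of the form (3.4) on $M_{j-1}$ and an accuracy $\varepsilon_j>0$, subject to

(3.10) $\quad 2\sum_k\delta_k\le4^{-j},\qquad \varepsilon_j\le\varepsilon_{j-1}/2,\qquad \varepsilon_0=1.$

Apply Lemma 2 with $\varepsilon=\varepsilon_j$ and $T=j$, placing $L_j$ above the supports of all earlier subspaces. For $j\ge2$, enlarge the integer $N_j$ so that $N_j>(j-1)\Lambda_{j-1}+1$. Then choose $\Lambda_j\ge jN_j$ and put

$$M_j=M_{\Lambda_j},\qquad P_j=P_{M_j},\qquad n_j(t)=\lceil t\Lambda_j\rceil.$$

We take $\Lambda_j$ so large that (a) holds, (d) holds when it applies, and

(3.11) $\quad \|P_j-P_{j-1}-P_{L_j}\|\le\varepsilon_j/N_j,$

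(3.12) $\quad \|e^{-tA_j(t\Lambda_j/n_j(t))}-e^{-tA_j(1)}\|\le\varepsilon_j\qquad(1/j\le t\le j).$

These two bounds can be met by (b) and by the continuity of $A_j$ at 1.

**Lemma 3.** *The $P_j$ converge strongly to the projection $P$ onto an admissible subspace $M$ of infinite dimension. For $u\in M_{j-1}$,*

(3.13) $\quad \|V_n^M(t)u-e^{-tA_j(t\Lambda_j/n)}u\|\le2\varepsilon_j\|u\|\qquad(N_j\le n<N_{j+1},\ 0<t\le j),$

(3.14) $\quad \|V^M_{n_j(t)}(t)u-e^{-tA_j(1)}u\|\le3\varepsilon_j\|u\|\qquad(1/j\le t\le j).$

*Proof.* The operators $Q_j=P_j+\sum_{i>j}P_{L_i}$ are orthogonal projections of infinite rank. By (3.11) they converge in norm to a projection $P$, with

$$\|P-Q_j\|\le\varepsilon_j/N_{j+1}<1.$$

So $P$ has infinite rank. Since $Q_j-P_j\to0$ strongly, $P_j\to P$ strongly.

For $u\in M_{j-1}$, disjointness of supports gives $(Q_j\chi(tH/n)Q_j)^nu=V_n^{M_j}(t)u$. If $n<N_{j+1}$, replacing the $n+1$ projections $Q_j$ by $P$ changes this vector by at most $\varepsilon_j\|u\|$. With (a), this proves (3.13). For $1/j\le t\le j$ we have $N_j\le n_j(t)<N_{j+1}$, so (3.12) gives (3.14).

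It remains to prove admissibility. Let $I_j:M_{j-1}\to M_j$ be the maps from (c), so that $\|(1+H)^{1/2}(I_ju-u)\|\le2^{-j}\|u\|$. For $u\in M_j$, the vectors $I_m\cdots I_{j+1}u\in M_m$ form a Cauchy sequence in the form norm of $H$. Their limit $u'$ lies in $D(H^{1/2})$. It lies in $M$ because $P_m\to P$ strongly. Moreover,

$$\|u'-u\|\le\Big(\prod_{i>j}(1+2^{-i})-1\Big)\|u\|\le2^{1-j}\|u\|.$$

For any $v\in M$, the vectors $(P_jv)'$ therefore converge to $v$. ∎

## 4. Quantum Hamlet, anti-Hamlet and similar effects

In this section the intervals are equal, and we write $V_n$ for $V_n^M$. Three choices of the operators $A_j$ give three different effects.

### 4.1. The state converges and the probability does not

Consider any unbounded $H\ge0$. Let $(\gamma_j)$ be a sequence of positive rationals in which each one occurs infinitely often. By Lemma 1, choose rate functions $w_j$ with $w_j(1)=\gamma_j/2$ and costs $\delta_j\le4^{-j}/2$. In addition to (3.10), require

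(4.1) $\quad \varepsilon_j\le2^{-j}m_j,\qquad m_j=\exp(-j\max_x|w_j(x)|).$

The vector $\psi_0$ is an eigenvector of $H_{M_0}$. Given a unit eigenvector $\psi_{j-1}$ of $H_{M_{j-1}}$ with eigenvalue $h_{j-1}$, perform stage $j$ with $r=1$, $f_1=\psi_{j-1}$ and the rate function $w_j$. Let $\psi_j$ be the eigenvector supplied by Lemma 2(d).

The $\psi_j$ converge to a unit vector $\psi\in M$, with $\|\psi-\psi_{j-1}\|\le2\varepsilon_j$. Their energies satisfy $\|H^{1/2}\psi_j\|^2=h_j\le h_0+1$. By lower semicontinuity of the closed form, $\psi\in D(H^{1/2})$.

Since $A_j(x)\psi_{j-1}=(ih_{j-1}+w_j(x))\psi_{j-1}$, estimate (3.13) gives

(4.2) $\quad \|V_n(t)\psi-\lambda_n\psi\|\le6\varepsilon_j,\qquad \lambda_n=\exp\big(-ith_{j-1}-tw_j(t\Lambda_j/n)\big),$

whenever $N_j\le n<N_{j+1}$ and $j\ge t$. Here $m_j\le|\lambda_n|\le1$. By (4.1), $\lambda_n^{-1}V_n(t)\psi\to\psi$ along the whole sequence of integers.

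On the other hand, (3.14) gives

(4.3) $\quad p_{n_j(t)}(t)-e^{-t\gamma_j}\to0.$

So $e^{-t\gamma}$ is a limit point of $p_n(t)$ for every positive rational $\gamma$. The set of limit points is closed, and we have proved the following.

**Theorem 1 (Hamlet effect).** *For every unbounded $H\ge0$ there are an admissible subspace $M$ and a unit vector $\psi\in M$ of finite mean energy such that, for every $t>0$:*

- *$p_n(t)>0$ for large $n$, and $\rho_n(t)\to|\psi\rangle\langle\psi|$ in trace norm;*
- *every number in $[0,1]$ is a limit point of $p_n(t)$.*

*In particular, (2.1) holds for all admissible subspaces if and only if $H$ is bounded.*

There is no conflict with the time-averaged theorem of [7]. That theorem concerns most times $t$ for a given $n$, whereas the resonant numbers $n_j(t)$ depend on $t$.

### 4.2. The probability converges and the state does not

Now we need a resonance that shifts the energy while causing almost no decay at any detection frequency. We obtain it by combining many rate functions.

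**Lemma 4.** *For real $\omega$ and $\varepsilon>0$ there is a finite sum $W$ of rate functions, of total cost at most $\varepsilon$, such that $|W(1)-i\omega|\le\varepsilon$ and $0\le\operatorname{Re}W(x)\le\varepsilon$ for all $x$.*

*Proof.* By approximation we may assume $\omega\ne0$. Put $\beta=-1/\omega$, fix $\alpha>0$, and use (3.3) with $\theta=2\pi-\varphi$ for small $\varphi>0$. Since $1/(1-e^{-iy})=\frac12(1-i\cot(y/2))$, this gives $\mu=1/(2\alpha)$, $1/\delta=\alpha\cot(\varphi/2)-\beta$, and

(4.4) $\quad \dfrac1{w(x)}=\alpha x-i\Big(\dfrac1\delta+\alpha x\cot\dfrac{\theta x}2\Big).$

Thus $|w|\le2/\alpha$ for $x\ge1/2$. For $x\le1/2$ the cotangent is non-negative, so $|w|\le\delta$.

Let $\varphi\downarrow0$. Then $\delta\to0$, and $w(x)\to0$ at every point of $[0,\infty]$ other than the positive integers. At a positive integer $m$ we have $w(m)\to1/(\alpha m+i\beta)$, because $m\cot(m\varphi/2)-\cot(\varphi/2)\to0$.

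Let $U_\varphi$ be the average of these functions over $\alpha=2^{-1},\dots,2^{-d}$. The pointwise limit of $\operatorname{Re}U_\varphi$ vanishes off the positive integers, and at $m$ it equals

(4.5) $\quad \dfrac1d\sum_{l=1}^d\dfrac{m2^{-l}}{m^24^{-l}+\beta^2}\le\dfrac{|\omega|}{d}\sum_{l\in\mathbb Z}\min(s_l,s_l^{-1})\le\dfrac{4|\omega|}{d},\qquad s_l=m|\omega|2^{-l}.$

Also $|U_\varphi(1)-i\omega|\le\omega^2/d$, since $|(\alpha+i\beta)^{-1}-i\omega|\le\alpha\omega^2$. Fix $d$ so that both bounds are at most $\varepsilon/2$.

Take a sequence $\varphi\to0$ along which all the costs $\delta$ are at most $\varepsilon$. The positive parts $(\operatorname{Re}U_\varphi-\varepsilon/2)_+$ are continuous and uniformly bounded on $[0,\infty]$, and they tend to zero pointwise. By the Riesz representation theorem and dominated convergence, they tend to zero weakly in $C[0,\infty]$. By Mazur's lemma, a finite convex combination of them has supremum at most $\varepsilon/2$.

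Let $W$ be the same convex combination of the $U_\varphi$. It satisfies both required bounds. By the scaling property noted after (3.2), it is a sum of rate functions of total cost at most $\varepsilon$. ∎

Assume (R). Let $(B_j)$ list a countable norm-dense set of finite-rank self-adjoint operators on $\mathcal H$, each infinitely often. At stage $j$, diagonalize $P_{j-1}B_jP_{j-1}-H_{M_{j-1}}$ in an orthonormal basis of $M_{j-1}$. Apply Lemma 4 to each eigenvalue, and attach the resulting rate functions to the corresponding eigenvector. We can thus satisfy (3.10) together with

(4.6) $\quad 0\le\operatorname{Re}A_j(x)\le2^{-j}\ \text{ for all }x,\qquad \|A_j(1)-iP_{j-1}B_jP_{j-1}\|\le2^{-j}.$

The first bound gives $\|e^{-tA_j(x)}u\|\ge e^{-t2^{-j}}\|u\|$. For any unit vector $\psi\in M$, apply (3.13) to $u=P_{j-1}\psi$, which tends to $\psi$. It follows that $p_n(t)\to1$ along the whole sequence.

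Now fix $B$ in the list and restrict to the stages with $B_j=B$. The second bound and (3.14) show that $V_{n_j(t)}(t)\to e^{-itPBP}$ strongly on $M$. By density, $e^{-itA}\psi$ is a limit point of $V_n(t)\psi$ for every finite-rank self-adjoint $A$ on $M$. Every unit vector of $M$ has this form, with $A$ of rank at most two. We have proved the following.

**Theorem 2 (anti-Hamlet effect).** *Let $H\ge0$ satisfy (R). There is an admissible subspace $M$ of infinite dimension such that, for every $t>0$ and every unit vector $\psi\in M$:*

- *$p_n(t)\to1$;*
- *every pure state in $M$ is a limit point of $\rho_n(t)$.*

Here the decay is completely suppressed, but no Zeno dynamics exists.

### 4.3. Every limit occurs

Assume (R) again. Consider the operators $\lambda+B$ on $\mathcal H$ with $\lambda>0$ and $B$ accretive of finite rank. Let $(B_j)$ now list a countable norm-dense subset of them, each infinitely often.

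On $M_{j-1}$, the operator $P_{j-1}B_jP_{j-1}-iH_{M_{j-1}}$ has a strictly positive real part $R$. It can therefore be written as $R^{1/2}(1+iR')R^{1/2}$ with $R'$ self-adjoint. Diagonalizing $R'$ expresses it as $\sum_k\omega_k|f_k\rangle\langle f_k|$, with unit vectors $f_k$ and $\operatorname{Re}\omega_k>0$. By Lemma 1 we can satisfy (3.10) together with

(4.7) $\quad A_j(1)=P_{j-1}B_jP_{j-1}.$

Fix $t>0$, and let $\mathcal L$ be the set of strong limits on $M$ of subsequences of $V_n(t)$. It is strongly closed, since the strong topology on contractions of a separable space is metrizable. By (3.14) and (4.7), it contains $e^{-tPBP}|_M$ for every $B$ in the list.

Any bounded accretive $A$ on $M$ is a bounded strong limit of such operators $PBP$. To see this, extend $A$ by zero, take its finite-rank compressions, and add small positive constants. Hence $e^{-tA}\in\mathcal L$. By Yosida approximation, $\Gamma(t)\in\mathcal L$ for every strongly continuous contraction semigroup $\Gamma$ on $M$.

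Finally, let $C$ be any contraction on $M$. Take a nonzero finite-dimensional subspace $F\subset M$ and put $C_F=P_FC|_F$. Since $M$ has infinite dimension, we can identify it unitarily with $L^2([0,t);F)$ so that $u\in F$ becomes the constant function $t^{-1/2}u$. The standard interpolation (see [13])

$$(\Gamma(s)g)(y)=C_F^{\lfloor(y+s)/t\rfloor}\,g\big((y+s)\bmod t\big)$$

defines a strongly continuous contraction semigroup with $\Gamma(t)u=P_FCu$ for $u\in F$. Letting $F$ increase to $M$, we obtain $C\in\mathcal L$. We have proved the following.

**Theorem 3 (universality).** *Let $H\ge0$ satisfy (R). There is an admissible subspace $M$ of infinite dimension such that, for every $t>0$, every contraction on $M$ is the strong limit of a subsequence of $(P_Me^{-itH/n}P_M)^n$.*

No larger set of limits is possible, because the products are themselves contractions. With the system, the detector and the total time all fixed, the number of detections alone can produce any survival probability and any final pure state in $M$, to any accuracy.

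## 5. Quantum Zeno effect by detections at random times

Consider now the random intervals of Section 2, and an admissible subspace $M$ with projection $P$. The evolution operator for $n$ positive detections is

(5.1) $\quad Z_n(t)=Pe^{-it\xi_nH/n}P\cdots Pe^{-it\xi_1H/n}P.$

By independence, $\mathbb E\,Z_n(t)\psi=V_n^M(t)\psi$.

Suppose first that (C) fails and $H$ is unbounded. Section 4.1 used only Lemmas 1–3, which hold for such a law. It therefore gives an admissible $M$ and a vector $\psi$ for which $\|V_n^M(t)\psi\|$ has no limit for any $t>0$. So $Z_n(t)\psi$ cannot converge in mean square.

Suppose next that (C) holds. Convergence of $V_n^M(t)$ was proved in [8] under the assumption $\operatorname{Im}\chi\le0$ on $[0,\infty)$. This excludes, for example, narrow uniform distributions of $\xi$. We adapt Kato's resolvent argument [14] to avoid the sign assumption.

If $|\chi(y)|=1$ for some $y>0$, the same is true at all multiples of $y$, contrary to (C). Hence $\sup_{y\ge y_0}|\chi(y)|<1$ for each $y_0>0$. For small $y\ge0$, (2.2) gives $\operatorname{Im}(1-\chi(y))\ge0$. There is therefore a constant $c\ge0$ with $\operatorname{Im}(1-\chi)\ge-c\operatorname{Re}(1-\chi)$ on $[0,\infty)$. It follows that

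(5.2) $\quad |1-\chi|\le(1+2c)\operatorname{Re}(1-\chi)+\operatorname{Im}(1-\chi).$

For $f\in M$ put $u_\tau=(1+PK_\tau P)^{-1}f$, where $K_\tau=(1-\chi(\tau H))/\tau$ as before. Then

(5.3) $\quad \|u_\tau\|^2+\langle u_\tau,K_\tau u_\tau\rangle=\langle u_\tau,f\rangle.$

The real and imaginary parts of (5.3), together with (5.2), give

$$\|u_\tau\|\le\|f\|,\qquad \|K_\tau^{1/2}u_\tau\|^2=\langle u_\tau,|K_\tau|u_\tau\rangle\le(2+2c)\|f\|^2,$$

where we take the principal square root. Every sequence $\tau\to0$ thus has a subsequence along which $u_\tau\to u\in M$ and $K_\tau^{1/2}u_\tau\to g$ weakly.

For $v\in D(H^{1/2})$, (2.2) and dominated convergence give $(K_\tau^{1/2})^*v\to e^{-i\pi/4}H^{1/2}v$ in norm. Hence $\langle v,g\rangle=e^{i\pi/4}\langle H^{1/2}v,u\rangle$. Since $H^{1/2}$ is self-adjoint, $u\in D(H^{1/2})$ and $g=e^{i\pi/4}H^{1/2}u$. Testing the equation for $u_\tau$ against $v\in M\cap D(H^{1/2})$ and passing to the limit gives

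$$\langle v,u\rangle+i\langle H^{1/2}v,H^{1/2}u\rangle=\langle v,f\rangle.$$

So $u=(1+iH_M)^{-1}f$, whatever the subsequence. By (5.3),

$$\limsup\|u_\tau\|^2\le\operatorname{Re}\langle u,f\rangle=\|u\|^2,$$

and therefore $u_\tau\to u$ in norm.

We now use Chernoff's theorem [15]: if $F(\tau)$ are contractions, $A$ is self-adjoint, and $(1+\tau^{-1}(1-F(\tau)))^{-1}\to(1+iA)^{-1}$ strongly as $\tau\downarrow0$, then $F(t/n)^n\to e^{-itA}$ strongly. It gives $V_n^M(t)\to e^{-itH_M}$ on $M$. Since $\|Z_n(t)\|\le1$, every unit vector $\psi\in M$ satisfies

(5.4) $\quad \mathbb E\|Z_n(t)\psi-e^{-itH_M}\psi\|^2\le2-2\operatorname{Re}\langle e^{-itH_M}\psi,V_n^M(t)\psi\rangle\to0.$

The two cases together prove the following.

**Theorem 4 (random intervals).** *Let $H\ge0$ be unbounded, and let $\xi\ge0$ have mean 1. Then $Z_n(t)\psi\to e^{-itH_M}\psi$ in mean square, for every admissible $M$, every $\psi\in M$ and every $t>0$, if and only if $\xi$ satisfies Cramér's condition (C).*

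For example, it is enough that $\xi$ be uniform on $[1-\epsilon,1+\epsilon]$, however small the fixed number $\epsilon>0$ is.

## 6. Conclusion

The quantum Hamlet and anti-Hamlet effects exist for unstable systems as exact consequences of unitary evolution and projective detection. Positivity of the Hamiltonian and density of finite-energy states guarantee neither the Zeno effect nor the Zeno dynamics. Every unbounded non-negative Hamiltonian admits the Hamlet effect. Under condition (R), the anti-Hamlet effect also occurs, and the Zeno product can have every contraction as a limit point. Independent random intervals restore the Zeno dynamics for all admissible subspaces exactly when their law satisfies Cramér's condition.

The subspaces used here are built from the spectrum of $H$. We make no claim that (2.1) fails for any particular natural detector, such as one that checks whether a particle lies in a given region.
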